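\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\tr}{\mathtt{tr}}

\begin{document}

\title{A One-Step Proof of Optimal Beamforming for the Two-Way Multi-Antenna Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the \emph{two-way relay channel} (TWRC) with two single-antenna sources and a multi-antenna amplify-and-forward relay. Zhang, Liang, Chai, and Cui showed that the optimal relay matrix is determined by a $2\times2$ matrix, and that this matrix can be recovered exactly from any optimal solution of a semidefinite relaxation. We give short, self-contained proofs of both statements. The main simplification is in the second, where we show that one scalar quadratic equation already yields an optimal beamformer and that one scaling inequality certifies it. The proof needs no rank-one decomposition lemma, linear program, duality theory, or induction on the rank.
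\end{abstract}

\begin{IEEEkeywords}
Analogue network coding, beamforming, semidefinite relaxation, two-way relay channel.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{nalogue} network coding (ANC) \cite{ANC} lets two sources, S1 and S2, exchange messages through a relay, R, in two time-slots. The sources transmit together, the relay amplifies what it hears, and each source removes its own contribution from the returned signal. When R has $M$ antennas, a single $M\times M$ matrix has to serve both directions, and choosing it is a non-convex problem.

Zhang, Liang, Chai, and Cui \cite{ZLCC} solved this problem. Their main result has two parts. The \emph{structure theorem} \cite[Theorem 3.1]{ZLCC} reduces the relay matrix to four complex unknowns. The \emph{rank-one theorem} \cite[Theorem 3.2]{ZLCC} recovers their optimal values from any optimal solution of a semidefinite program (SDP). Most of the work lies in the second part. Its proof identifies an active constraint, invokes a matrix decomposition lemma from \cite{YZ}, forms a linear program, removes a redundant constraint, and passes to a basic optimal solution.

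The rank-one theorem also follows from general results on quadratic programs with two constraints. One approach combines the decomposition of Sturm and Zhang \cite{SZ} with SDP duality \cite{YZ}, \cite{ALY}. It is closely related to the S-lemma and the convexity of quadratic images \cite{Polyak}, \cite{PT}. Another, the simplest that we know of, is the rank reduction of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}, which repeatedly moves an optimal solution to a smaller face of the semidefinite cone. Algorithmic accounts are given in \cite{HP}, \cite{LSY}, and the resulting rank bounds are still used for this purpose in recent work, e.g., \cite{KKA}. For the TWRC itself, Thron and Aziz \cite{TA} used the optimality conditions and a case analysis to reduce power minimization to six candidate solutions.

In this paper, we prove both theorems of \cite{ZLCC} without added assumptions. The theorems are not new, and our contribution is to their proofs:
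\begin{itemize}
\item For the rank-one theorem, we split off from the SDP solution a single rank-one term that supplies the same fraction of both constraints. This term cannot consume more than that fraction of the power, since otherwise the remainder, after rescaling, would beat the optimum. The term is therefore optimal after normalization, and the remainder never has to be decomposed.

\item For the structure theorem, we use one projection and one rescaling. The idea is that of \cite{ZLCC}, without the basis completion and the four-block expansion, so the gain here is only in presentation.
\end{itemize}

Section \ref{sec:model} gives the model, and Section \ref{sec:capacity} states the two theorems. Section \ref{sec:comparison} compares our proof with earlier ones and credits its ingredients. Section \ref{sec:conclusion} concludes, and the appendices contain the complete proofs.

{\it Notation}: Vectors and matrices are in bold face. The superscripts $T$, $*$, and $H$ stand for transpose, conjugate, and conjugate transpose. We write $\tr(\cdot)$ for the trace, $\|\cdot\|$ for the Euclidean norm of a row or column, and $\|\cdot\|_F$ for the Frobenius norm. The entries of $\mv S$ are $\mv S(j,k)$, and $\mv S\succeq0$ means that $\mv S$ is positive semidefinite. The $k$-th coordinate vector is $\mv e_k$.

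\section{System Model}\label{sec:model}

We use the model of \cite{ZLCC}. Source S$i$ has transmit power $p_i$, uplink channel $\mv h_i\in\mathbb C^{M}$, $M\geq2$, and downlink channel $\mv h_i^T$. All noises are independent and have unit variance. The relay multiplies its received vector by $\mv A\in\mathbb C^{M\times M}$, which takes the power
\begin{equation}\label{eq:power}
p_R(\mv A)=p_1\|\mv A\mv h_1\|^2+p_2\|\mv A\mv h_2\|^2+\|\mv A\|_F^2 .
\end{equation}
After self-interference is removed, the signal-to-noise ratio (SNR) at S$i$ is
\begin{equation}\label{eq:snr}
\gamma_i(\mv A)=\frac{p_j|\mv h_i^T\mv A\mv h_j|^2}{\|\mv h_i^T\mv A\|^2+1},\qquad \{i,j\}=\{1,2\}.
\end{equation}
Given a relay power budget $P_R$, we say that $\mv A$ \emph{attains} the nonnegative rate-pair $\mv r=(r_{21},r_{12})$ if $p_R(\mv A)\le P_R$ and
\begin{equation}\label{eq:rates}
r_{ji}\le\tfrac12\log_2\bigl(1+\gamma_i(\mv A)\bigr),\qquad \{i,j\}=\{1,2\}.
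\end{equation}
The attainable pairs form the region $\mathcal R=\mathcal R(p_1,p_2,P_R)$. The capacity region of the ANC-based TWRC is the union of these regions over the admissible source powers.

As in the rate-profile description used in \cite{ZLCC}, a \emph{boundary rate-pair} is a point at which a ray from the origin leaves $\mathcal R$. That is, it is a nonzero $\mv r\in\mathcal R$ with $(1+\epsilon)\mv r\notin\mathcal R$ for all $\epsilon>0$. This covers every nonzero Pareto-optimal pair, as well as the end points on the axes.

\section{Capacity Region Characterization}\label{sec:capacity}

In this section, we first reduce the relay matrix to a $2\times2$ matrix, and then show how the latter is computed.

\subsection{Optimal Relay Beamforming Structure}

Let $\mv U\in\mathbb C^{M\times2}$ have orthonormal columns whose span contains $\mv h_1$ and $\mv h_2$. The left factor in the singular-value decomposition of $[\mv h_1,\mv h_2]$, which is used in \cite{ZLCC}, is such a matrix, even when the channels are parallel.

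\begin{theorem}[{\cite[Theorem 3.1]{ZLCC}}]\label{thm:structure}
Every $\mv A$ that attains a boundary rate-pair of $\mathcal R$ can be written as
\begin{equation}\label{eq:structure}
\mv A=\mv U^*\mv B\mv U^H,\qquad \mv B\in\mathbb C^{2\times2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:structure}.
\end{IEEEproof}

\subsection{Power Minimization under SNR Constraints}

A pair $\mv r$ belongs to $\mathcal R$ exactly when the SNR targets $\bar\gamma_i=2^{2r_{ji}}-1$ can be met with relay power at most $P_R$. Boundary rate-pairs are thus found by bisection along rays \cite{ZLCC}, provided that the relay power can be minimized for given targets. We take both targets to be positive.\footnote{A zero target imposes no constraint. If exactly one target is zero, we list the other constraint twice.}

Let $\mv A$ be as in (\ref{eq:structure}), put $\mv g_i=\mv U^H\mv h_i$, and let $\mv x\in\mathbb R^8$ list the real and imaginary parts of the entries of $\mv B$. Define real symmetric matrices $\mv F_0,\mv F_1,\mv F_2$ by
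\begin{align}
\mv x^T\mv F_0\mv x&=p_1\|\mv B\mv g_1\|^2+p_2\|\mv B\mv g_2\|^2+\|\mv B\|_F^2,\label{eq:F0}\\
\mv x^T\mv F_i\mv x&=\frac{p_j}{\bar\gamma_i}|\mv g_i^T\mv B\mv g_j|^2-\|\mv g_i^T\mv B\|^2,
\end{align}
where $\{i,j\}=\{1,2\}$. A symmetric matrix is determined by its quadratic form, so these are the matrices of \cite{ZLCC}. The relay power equals $\mv x^T\mv F_0\mv x$, and $\gamma_i(\mv A)\ge\bar\gamma_i$ is equivalent to $\mv x^T\mv F_i\mv x\ge1$. The last term in (\ref{eq:F0}) makes $\mv F_0$ positive definite.

With $\mv X=\mv x\mv x^T$, power minimization is therefore the restriction to rank-one matrices of the SDP
\begin{align}\label{eq:sdp}
\mathop{\mathtt{Min.}}_{\mv X\succeq0}&~~\tr(\mv F_0\mv X)\nonumber\\
\mathtt{s.t.}&~~\tr(\mv F_1\mv X)\ge1,\quad \tr(\mv F_2\mv X)\ge1 .
\end{align}
If (\ref{eq:sdp}) is infeasible, the targets cannot be met. Otherwise its minimum is attained, because the objective has compact sublevel sets on the feasible set.

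\begin{theorem}[{\cite[Theorem 3.2]{ZLCC}, in explicit form}]\label{thm:rank}
Let $\mv X^\star$ be any optimal solution of (\ref{eq:sdp}). One factorization of $\mv X^\star$ and at most one scalar quadratic equation yield a vector $\mv x$ such that $\mv x^T\mv F_1\mv x>0$ and
\begin{equation}\label{eq:formula}
\mv X^{\star\star}=\frac{\tr(\mv F_1\mv X^\star)}{\mv x^T\mv F_1\mv x}\,\mv x\mv x^T
\end{equation}
is optimal for (\ref{eq:sdp}), and hence also for its rank-one restriction.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

\begin{remark}
The proof shows that (\ref{eq:formula}) is optimal for \emph{every} nonzero $\mv x$ in the range of $\mv X^\star$ that balances the two constraints, in the sense that
\[
\frac{\mv x^T\mv F_1\mv x}{\tr(\mv F_1\mv X^\star)}=\frac{\mv x^T\mv F_2\mv x}{\tr(\mv F_2\mv X^\star)} .
\]
In particular, the construction makes no use of $\mv F_0$.
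\end{remark}

\begin{remark}
It is noted in \cite{ZLCC} that channel reciprocity is not essential, and the same is true of our proofs. Appendix \ref{app:rank} uses no property of $\mv F_1$ and $\mv F_2$ other than symmetry. In Appendix \ref{app:structure}, one builds the left projector from the downlink channels, and the left factor in (\ref{eq:structure}) changes accordingly.
\end{remark}

\section{Comparison with Existing Proofs}\label{sec:comparison}

We now compare Appendix \ref{app:rank} with the known constructions, starting in each case from a factorization $\mv X^\star=\mv V\mv V^T$ with $r=\mathtt{rank}(\mv X^\star)$ columns.

\subsection{Proofs by Rank-One Decomposition}

These proofs rotate pairs of columns of $\mv V$, up to $r-1$ times, until \emph{all} columns satisfy a prescribed quadratic condition \cite{SZ}. A second tool then shows that some column is optimal after scaling. In \cite{ZLCC}, that tool is the existence of a basic optimal solution of a linear program. In \cite{YZ}, \cite{ALY}, it is strong duality with complementary slackness.

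This is the closest earlier work. Our quadratic equation is the first rotation of \cite{SZ}, and balancing the constraints by their values at $\mv X^\star$ before normalizing appears in \cite{ALY}. Subtracting a rank-one term that lies in the range of a matrix is a standard device in the study of rank-one generated cones \cite{AKW}, and it is a familiar fact that the feasible components of a mixed optimum are optimal. What we add is the observation that the first rotation can be certified directly from the undecomposed remainder. Inequality (\ref{eq:key}) below replaces both the later rotations and the second tool.

\subsection{Proof by Rank Reduction}

Each round of this proof \cite{Pataki}, \cite{LSY} has three steps. First, a dimension count shows that the linear system $\tr(\mv F_i\mv V\mv\Delta\mv V^T)=0$, $i=1,2$, has a nonzero symmetric solution $\mv\Delta$. Second, a two-sided perturbation shows that the objective is constant along $\mv V(\mv I+t\mv\Delta)\mv V^T$. Third, an extreme eigenvalue of $\mv\Delta$ gives a value of $t$ at which the rank drops. The new matrix is then factored, and up to $r-1$ rounds are performed.

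Appendix \ref{app:rank} has none of these steps. It looks for a vector subject to one equation, rather than a matrix subject to two, and it reaches rank one at once for every $r$. Rank reduction remains the more general method, since it bounds the rank for any number of constraints and allows an indefinite objective. The TWRC needs neither feature.

\section{Conclusion}\label{sec:conclusion}

This paper gave elementary proofs of the two theorems on which optimal beamforming for the ANC-based TWRC rests. Both proofs remove a part of an optimal solution and rescale what is left. For the relay matrix, this shows that the part outside the channel subspace is zero. For the SDP solution, it shows that any balanced rank-one part is optimal after normalization.

\appendices

\section{Proof of Theorem \ref{thm:structure}}\label{app:structure}

Let $\mv A$ attain the boundary rate-pair $\mv r$. Put $\mv P=\mv U\mv U^H$ and
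\[
\mv A_0=\mv P^T\mv A\mv P=\mv U^*(\mv U^T\mv A\mv U)\mv U^H .
\]
Since $\mv P$ and $\mv P^T$ are orthogonal projectors and $\mv P\mv h_i=\mv h_i$, we have
\begin{align*}
\mv h_i^T\mv A_0\mv h_j&=\mv h_i^T\mv A\mv h_j,\\
\|\mv h_i^T\mv A_0\|&=\|\mv h_i^T\mv A\mv P\|\le\|\mv h_i^T\mv A\|,\\
\|\mv A_0\mv h_j\|&=\|\mv P^T\mv A\mv h_j\|\le\|\mv A\mv h_j\|,\\
\|\mv A_0\|_F^2&=\|\mv A\|_F^2-\|\mv A-\mv A_0\|_F^2 .
\end{align*}
If $\mv A\ne\mv A_0$, the last two lines give $p_R(\mv A_0)<P_R$, so that $p_R(t\mv A_0)\le P_R$ for some $t>1$. The first two lines give
\[
\gamma_i(t\mv A_0)\ge\frac{p_j|\mv h_i^T\mv A\mv h_j|^2}{\|\mv h_i^T\mv A\|^2+t^{-2}},
\]
which exceeds $\gamma_i(\mv A)$ whenever $r_{ji}>0$. Then $t\mv A_0$ attains $(1+\epsilon)\mv r$ for some $\epsilon>0$, a contradiction. Hence $\mv A=\mv A_0$, which has the form (\ref{eq:structure}). \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:rank}}\label{app:rank}

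Let $a_i=\tr(\mv F_i\mv X^\star)$, so that $a_1,a_2\ge1$ and $a_0>0$. Write $\mv X^\star=\mv V\mv V^T$ with $\mv V$ of full column rank, e.g., by pivoted Cholesky factorization.

{\it Construction.} The symmetric matrix $\mv S=\mv V^T(a_2\mv F_1-a_1\mv F_2)\mv V$ has trace $a_2a_1-a_1a_2=0$. Hence $\mv u^T\mv S\mv u=0$ for some unit vector $\mv u$. Explicitly, take $\mv u=\mv e_1$ if $\mv S(1,1)=0$. Otherwise, pick $k$ with $\mv S(1,1)\mv S(k,k)<0$, so that
\[
\mv S(1,1)+2\mv S(1,k)\,t+\mv S(k,k)\,t^2=0
\]
has a real root $t$, and normalize $\mv e_1+t\mv e_k$. The vector $\mv x=\mv V\mv u$ is nonzero, and $\mv u^T\mv S\mv u=0$ says that, for some real $c$,
\begin{equation}\label{eq:balance}
\mv x^T\mv F_i\mv x=c\,a_i,\qquad i=1,2 .
\end{equation}

{\it Optimality.} The remainder
\[
\mv Y=\mv X^\star-\mv x\mv x^T=\mv V(\mv I-\mv u\mv u^T)\mv V^T\succeq0
\]
satisfies $\tr(\mv F_i\mv Y)=(1-c)a_i$ for $i=1,2$. It follows that $\tr(\mv F_0\mv Y)\ge(1-c)a_0$: for $c<1$ because $\mv Y/(1-c)$ is feasible for (\ref{eq:sdp}), and for $c\ge1$ because $\tr(\mv F_0\mv Y)\ge0$. Therefore
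\begin{equation}\label{eq:key}
0<\mv x^T\mv F_0\mv x=a_0-\tr(\mv F_0\mv Y)\le c\,a_0 .
\end{equation}
Thus $c>0$. The matrix $\mv x\mv x^T/c$, which is (\ref{eq:formula}), is feasible by (\ref{eq:balance}) and optimal by (\ref{eq:key}). \hfill$\blacksquare$

\end{document}
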